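\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pl}{P_{\ell}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equality between chromatic polynomials and list-color functions of line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list-color function $\Pl(G,k)$ of a graph $G$ equals its chromatic polynomial $P(G,k)$ for all large $k$, but equality may begin far above the list chromatic number, and it may be lost after it first occurs. We prove that if $G$ is the line graph of a simple graph, then $\Pl(G,k)=P(G,k)$ for every $k\ge(1+o(1))\chi(G)$. Thus, when the edges of a graph of maximum degree $\Delta$ receive lists of size $k\ge (1+o(1))\Delta$, there are at least as many list edge-colorings as ordinary $k$-edge-colorings. This is an exact counting version of Kahn's theorem on the list chromatic index. We also bound the surplus from below in terms of the differences between adjacent lists, with an asymptotically optimal constant. In particular, for a connected graph only identical lists attain the minimum.
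\end{abstract}

\section{Introduction}

All graphs in this article are finite and simple. For a graph $H$, we write $V(H)$, $E(H)$ and $\Delta(H)$ for its vertex set, edge set and maximum degree. For $v\in V(H)$, let $E_v$ be the set of edges at $v$, let $d(v)=|E_v|$, and let $N[v]$ consist of $v$ and its neighbors. We put $[k]=\{1,\dots,k\}$, and logarithms are natural.

The \textit{chromatic polynomial} $P(G,k)$ counts the proper colorings of a graph $G$ with colors from $[k]$. A \textit{$k$-list assignment} $L$ gives each vertex $x$ a set $L(x)$ of $k$ positive integers. An \textit{$L$-coloring} is a proper coloring in which every vertex uses a color from its list, and $P(G,L)$ is the number of $L$-colorings. The \textit{list-color function} $\Pl(G,k)$ is the least value of $P(G,L)$ over all $k$-list assignments, so $\Pl(G,k)\le P(G,k)$. The chromatic number $\chi(G)$ and the list chromatic number $\chi_\ell(G)$ are the least $k$ with $P(G,k)>0$ and $\Pl(G,k)>0$, respectively.

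Kostochka and Sidorenko~\cite{KS} asked when the two functions agree, and Donner~\cite{Donner} proved that they do for all large $k$. Let $\tau(G)$ be the least integer $t\ge\chi(G)$ such that $\Pl(G,k)=P(G,k)$ for every $k\ge t$. Thomassen~\cite{Thomassen} bounded $\tau(G)$ by a polynomial in the number of vertices. Wang, Qian and Yan~\cite{WQY} and then Dong and Zhang~\cite{DZ} gave bounds linear in the number of edges. Two recent results go further.

\begin{theorem}[\cite{ZYL}]
If $G$ has $m\ge1$ edges, then $\tau(G)\le\lceil 8m/\log(m+1)\rceil$.
\end{theorem}

\begin{theorem}[\cite{ZD2}]\label{thm:ZD}
If $\Delta(G)\ge3$, then $\tau(G)\le\lceil 23.41\Delta(G)\rceil$.
\end{theorem}

In general, the existence of list-colorings says little about $\tau(G)$. For instance, $\chi_\ell(K_{3,t})\le4$, while $\tau(K_{3,t})=\Theta(t/\log t)$~\cite{ZYL}. Nor can $\tau(G)$ be bounded by verifying equality at one value of $k$, as Zhang and Dong have shown.

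\begin{theorem}[\cite{ZD1}]\label{thm:np}
For every $k\ge3$, infinitely many graphs $G$ satisfy both $\Pl(G,k)=P(G,k)>0$ and $\Pl(G,k+1)<P(G,k+1)$.
\end{theorem}

Line graphs are expected to behave much better. Let $G$ be the line graph of $H$, so that colorings of $G$ are edge-colorings of $H$. By Vizing's theorem~\cite{Vizing}, $\chi(G)$ is $\Delta(H)$ or $\Delta(H)+1$. The List Edge-Coloring Conjecture asserts that $\chi_\ell(G)=\chi(G)$. Galvin~\cite{Galvin} proved it for bipartite $H$, which settled the Dinitz problem, and Kahn proved it asymptotically.

\begin{theorem}[\cite{Kahn}]\label{thm:Kahn}
If $G$ is the line graph of $H$, then $\chi_\ell(G)=(1+o(1))\Delta(H)$ as $\Delta(H)\to\infty$.
\end{theorem}

The counting form of the conjecture is as follows. Its case $H=K_{n,n}$ is contained in a question on graph products that Kirov and Naimi~\cite{KN} proposed as a generalization of the Dinitz problem.

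\begin{question}\label{ques}
Does $\Pl(G,k)=P(G,k)$ hold for every line graph $G$ and every $k$? Equivalently, is $\tau(G)=\chi(G)$ for every line graph $G$?
\end{question}

For line graphs, Theorem~\ref{thm:ZD} gives $\tau(G)\le47\Delta(H)$. In this paper, we answer Question~\ref{ques} asymptotically.

\begin{theorem}\label{main1}
For every $\eps>0$ there is $\Delta_0$ such that the line graph $G$ of any graph $H$ with $\Delta(H)\ge\Delta_0$ satisfies
\[
\Pl(G,k)=P(G,k)\qquad\text{for every integer }k\ge(1+\eps)\Delta(H).
\]
Consequently, $\tau(G)=(1+o(1))\chi(G)$ for line graphs $G$ as $\chi(G)\to\infty$.
\end{theorem}

The equality is exact, and the order of $H$ is unrestricted. For regular $H$, the range starts at about $\Delta(G)/2$, where greedy coloring is no longer available. Theorem~\ref{main1} also confines the behavior in Theorem~\ref{thm:np}, for a line graph, to $o(\chi(G))$ values of $k$.

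We deduce Theorem~\ref{main1} from a quantitative statement. For a $k$-list assignment $L$ of a line graph $G$, define
\[
D(L)=\sum_{ef\in E(G)}|L(e)\setminus L(f)|.
\]

\begin{theorem}\label{main2}
For every $\eps\in(0,1)$ there is $k_0$ with the following property. If $k\ge k_0$ and $G$ is the line graph of a graph $H$ with $\Delta(H)\le(1-\eps)k$, then every $k$-list assignment $L$ of $G$ satisfies
\[
P(G,L)\ge P(G,k)\exp\left((1-\eps)\frac{D(L)}{k^2}\right).
\]
In particular, $P(G,L)=P(G,k)$ only if $L$ is constant on every component of $G$.
\end{theorem}

The factor $1-\eps$ in the exponent cannot be replaced by a constant greater than $1$. Indeed, if $H$ is a path with two edges, then $P(G,L)/P(G,k)=1+D(L)/(k^2-k)$.

The surplus can be as small as a factor $1+O(k^{-2})$, so we do not estimate $P(G,L)$ and $P(G,k)$ separately. We instead turn a uniformly random $k$-edge-coloring into an $L$-coloring, one edge at a time, and show that its entropy increases. Only edges near a difference between lists are changed, and every error is charged to $D(L)$.

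Section~\ref{sec2} shows that a random edge-coloring is locally almost independent. Section~\ref{sec3} constructs a partial $L$-coloring of large entropy, and Section~\ref{sec4} completes it and proves both theorems. The completion uses a known strengthening of Theorem~\ref{thm:Kahn}, so we do not obtain a new proof of Kahn's theorem. Section~\ref{sec5} discusses the remaining values of $k$.

\section{Random Edge-Colorings}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, we fix $\eps\in(0,1)$, take $k$ sufficiently large in terms of $\eps$, and let $H$ be a graph with no isolated vertices and $\Delta(H)\le(1-\eps)k$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\eps$. Distances are measured in $H$, and a ball of radius $r$ has at most $k^r$ vertices.

Let $\sigma$ be a uniformly random proper edge-coloring of $H$ with colors from $[k]$. A \textit{slot} at a vertex $v$ is a pair $s=(v,i)$ with $i\in[k]$. Let $\omega_s$ be the edge at $v$ of color $i$, and put $\omega_s=*$ if there is none. By the symmetry of the colors, for any function $f$ on $E_v\cup\{*\}$ and any outcome of $\sigma$,
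\begin{equation}\label{eq:mean}
\E f(\omega_s)=\frac1k\sum_{j\in[k]}f(\omega_{(v,j)}).
\end{equation}
A \textit{test} is a random variable
\[
\prod_{s\in I}f_s(\omega_s)-\prod_{s\in I}\E f_s(\omega_s),
\]
where $I$ is a set of at most three slots and $|f_s|\le1$ for each $s\in I$. A \textit{statistic at $v$} is a sum of at most $k$ tests whose sets of slots are pairwise disjoint and lie at vertices of $N[v]$. The aim of this section is the following result.

\begin{proposition}\label{prop:local}
\emph{(i)} Every test has expectation $O(k^{-1/2})$.

\emph{(ii)} If $\Phi_1,\dots,\Phi_m$ are statistics at vertices of pairwise distance at least $7$, then
\[
\Pr\bigl(|\Phi_l|\ge k^{5/6}\text{ for all }l\in[m]\bigr)\le\exp(-k^{1/7}m).
\]
\end{proposition}

For distinct colors $i$ and $j$, an \textit{$ij$-component} is a component of the spanning subgraph formed by the edges of these colors. It is a cycle or a path, possibly with one vertex. To \textit{switch} it is to exchange $i$ and $j$ on its edges. Let $M_v$ be the set of colors missing at $v$, so $|M_v|\ge\eps k$, and put $\alpha(vw)=|M_v\cap M_w|$ for each edge $vw$. We first show that $\alpha(vw)$ is rarely small.

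\begin{lemma}\label{lem:poor}
There is $\gamma=\gamma(\eps)>0$ with the following property. Call a vertex \emph{poor} if it is incident with an edge $e$ such that $\alpha(e)\le\gamma k$. Then any $m$ vertices of pairwise distance at least $3$ are all poor with probability at most $e^{-\gamma km}$.
\end{lemma}

\begin{proof}
Let $F$ be the edge set of a union of vertex-disjoint stars, each with at most $b$ edges. Write its edges as $vw$ with $w$ the center, and put $T=\sum_{vw\in F}\alpha(vw)$. A \textit{move} is a triple $(vw,i,j)$ with $vw\in F$, $i\in M_v$, $j\in M_w$ and $i\ne j$, such that $v$ and $w$ lie in different $ij$-components. Let $\Lambda$ be the number of moves.

Given a move, switch the $ij$-component of $v$. This is reversible when the triple is known, and it changes $T$ by at most $2b$. Afterwards $j\in M_v\cap M_w$, and any coloring has at most $kT$ triples with this property. Hence, for $\beta>0$ and $t\ge0$,
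\[
\beta k^2|F|\cdot\Pr(T\le t,\ \Lambda\ge\beta k^2|F|)\le k(t+2b)\Pr(T\le t+2b).
\]
When $t+2b\le\beta k|F|/2$, this gives $\Pr(T\le t)\le\frac12\Pr(T\le t+2b)+\Pr(\Lambda<\beta k^2|F|)$. By iteration,
\begin{equation}\label{eq:switch}
\Pr(T\le\beta k|F|/4)\le2^{-\lfloor\beta k|F|/(8b)\rfloor}+2\Pr(\Lambda<\beta k^2|F|).
\end{equation}
We apply (\ref{eq:switch}) twice, with the $m$ given vertices as centers.

First let every star have exactly $b_0=\lceil4/\eps^2\rceil$ edges. If $j\in M_w$, then $w$ is an end of its $ij$-component. Another vertex $v$ with $i\in M_v$ can lie in that component only as the other end. So the condition on components excludes at most $k^2$ triples per star, and
\[
\Lambda\ge|F|(\eps^2k^2-k-k^2/b_0)\ge\eps^2k^2|F|/2.
\]
Put $\gamma_0=\eps^2/8$, and call a vertex \textit{stiff} if at least $b_0$ edges at it have $\alpha\le\gamma_0k$. By (\ref{eq:switch}) and a union bound over at most $k^{b_0m}$ choices of $F$, the $m$ centers are all stiff with probability $e^{-\Omega(km)}$.

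Next let every star be a single edge $vw$. Suppose that $w$ is not stiff, and let $i\in M_v$. If $i\in M_w$, every $j\in M_w\setminus\{i\}$ gives a move. Otherwise let $wx$ be the edge of color $i$, so $x\ne v$. Every $j\in M_w\cap M_x$ then gives a move, since the $ij$-component of $w$ is the edge $wx$. Thus $vw$ occurs in at least $(\eps k-b_0)\gamma_0k\ge\eps\gamma_0k^2/2$ moves.

It follows that $\Lambda\ge\eps\gamma_0k^2m/4$ unless at least $m/2$ centers are stiff, which has probability at most $2^me^{-\Omega(km)}$. Now (\ref{eq:switch}) with $\beta=\eps\gamma_0/4$, and a union bound over at most $k^m$ choices of $F$, prove the lemma.
\end{proof}

A family of tests is \textit{sparse} if no slot occurs in two of them and every ball of radius $2$ carries at most $\sqrt k$ of their slots. The next proof uses switches under a tilted measure, in the spirit of the method of exchangeable pairs~\cite{Chatterjee}.

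\begin{lemma}\label{lem:tilt}
Let $\Phi$ be the sum of a sparse family of $m$ tests. For $|\lambda|\le1$, let $\E_\lambda$ denote expectation when each coloring has probability proportional to $e^{\lambda\Phi}$. Then $\E_\lambda\Phi=O\bigl((|\lambda|+k^{-1/2})m\bigr)$.
\end{lemma}

\begin{proof}
Call the slots of the family \textit{marked}, and let $Q$ be the number of marked slots at poor vertices. By sparsity, the marked slots can be greedily divided into at most $\sqrt k$ classes, each lying at vertices of pairwise distance at least $3$. If $Q'$ is the contribution of one class to $Q$, then Lemma~\ref{lem:poor} and a sum over the subsets of the class give $\E e^{\gamma kQ'/2}\le2^{3m}$. The tilted measure has density at most $e^{4m}$, so Jensen's inequality yields $\E_\lambda Q'=O(m/k)$. Hence
\begin{equation}\label{eq:Q}
\E_\lambda Q=O(mk^{-1/2}).
\end{equation}

Let $s=(v,i)$ be marked and let $j\ne i$. Call $(s,j)$ \textit{clean} if $s$ is the only marked slot of color $i$ or $j$ at a vertex of the $ij$-component of $v$. We claim that
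\begin{equation}\label{eq:clean}
\sum_{(s,j)}\Pr\nolimits_\lambda\bigl((s,j)\text{ is not clean}\bigr)=O(m\sqrt k).
\end{equation}
There are at most $3m\sqrt k$ pairs for which $(v,j)$ is marked. For any other pair that is not clean, walk from $v$ along the component, in a suitable direction, to the first vertex $w\ne v$ with a marked slot of color $i$ or $j$. Let $xw$ be the last edge of the walk.

\noindent{\bf Case 1}: $w$ is poor.

The pair $(s,j)$ is recovered by walking back, once we know the marked slot at $w$, the other color, and which of the two colors is on $xw$. So each coloring has at most $2kQ$ such pairs, and (\ref{eq:Q}) bounds their contribution.

\noindent{\bf Case 2}: $w$ is not poor.

Fix $(s,j)$. We can recolor $xw$ with any of at least $\gamma k-2$ colors in $(M_x\cap M_w)\setminus\{i,j\}$. This affects four slots, so it changes $\Phi$ by $O(1)$. In the new coloring, the $ij$-component of $v$ is a path with $x$ as an end. To recover the old coloring, there are at most two choices of $x$, at most $\sqrt k$ choices of $w$, and two choices of color. Thus this case has tilted probability $O(k^{-1/2})$ for each pair, and (\ref{eq:clean}) follows.

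Switching the $ij$-component of $v$ is an involution on the colorings in which $(s,j)$ is clean. It replaces $\omega_s$ by $\omega_{(v,j)}$ and affects no other marked slot. It therefore multiplies the tilted probability by $1+O(|\lambda|)$. Let $g$ be a function of the other marked slots with $|g|\le1$. Averaging over $j$ and using (\ref{eq:mean}), we obtain
\[
\E_\lambda\bigl[\bigl(f_s(\omega_s)-\E f_s(\omega_s)\bigr)g\bigr]
=O\Bigl(|\lambda|+\frac1k\sum_{j\ne i}\Pr\nolimits_\lambda\bigl((s,j)\text{ is not clean}\bigr)\Bigr).
\]
By telescoping, a test is a sum of terms $(f_s(\omega_s)-\E f_s(\omega_s))g$, one for each of its slots. The lemma now follows from (\ref{eq:clean}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Part (i) is Lemma~\ref{lem:tilt} with $m=1$ and $\lambda=0$.

For (ii), divide each $\Phi_l$ into at most $4\sqrt k$ groups of at most $\sqrt k/3$ tests. If $|\Phi_l|\ge k^{5/6}$, then the sum of some group has absolute value at least $k^{1/3}/4$. There are at most $(8\sqrt k)^m$ ways to choose a group and a sign for every $l$. Each choice gives a sparse family of at most $m\sqrt k$ tests; let $\Phi$ be its sum.

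Since $\E_\lambda\Phi$ is the derivative of $\log\E e^{\lambda\Phi}$, Lemma~\ref{lem:tilt} gives $\log\E e^{\lambda\Phi}=O(m(\lambda^2\sqrt k+\lambda))$ for $0\le\lambda\le1$. Taking $\lambda$ to be a small constant times $k^{-1/6}$, we get $\Pr(\Phi\ge mk^{1/3}/4)\le\exp(-\Omega(k^{1/6}m))$. A union bound completes the proof.
\end{proof}

\section{A Partial List-Coloring of Large Entropy}\label{sec3}

Let $G$ be the line graph of $H$. Fix a $k$-list assignment $L$ of $G$, let $\mathcal C$ be the union of its lists, and put $D=D(L)$. Since $H$ is simple,
\begin{equation}\label{eq:D}
2D=\sum_{v}\sum_{e\in E_v}\sum_{f\in E_v}|L(e)\setminus L(f)|.
\end{equation}
For each vertex $v$, choose $S_v$ among the lists of the edges at $v$ so as to minimize $\sum_{e\in E_v}\delta_v(e)$, where $\delta_v(e)=|L(e)\setminus S_v|$. By averaging,
\begin{equation}\label{eq:delta}
\sum_v d(v)\sum_{e\in E_v}\delta_v(e)\le2D.
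\end{equation}
We first identify each $S_v$ with $[k]$ so that adjacent identifications nearly agree. This is an assignment problem with low switching cost, as studied in~\cite{BKPTW}, and we use the standard device of min-wise hashing.

\begin{lemma}\label{lem:gauge}
There are bijections $g_v:[k]\to S_v$ such that the numbers
\[
\zeta(e)=|\{i:g_u(i)\ne g_v(i)\}|,\qquad
\kappa(e)=d(u)\delta_u(e)+d(v)\delta_v(e)+\min\{d(u),d(v)\}\zeta(e),
\]
defined for the edges $e=uv$, satisfy $\sum_e\kappa(e)=O(D\log k)$.
\end{lemma}

\begin{proof}
Choose $k$ independent uniformly random orders of $\mathcal C$. Let $g_v(i)$ be the first element, in the $i$th order, of $S_v^i=S_v\setminus\{g_v(1),\dots,g_v(i-1)\}$. Then $g_u(i)\ne g_v(i)$ exactly when the first element of $S_u^i\cup S_v^i$ lies in $S_u^i\triangle S_v^i$. In that case it leaves the symmetric difference and at most one element enters. So $|S_u^i\triangle S_v^i|$ never increases, and
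\[
\E\zeta(e)\le\sum_{i=1}^k\frac{|S_u\triangle S_v|}{k-i+1}\le2(1+\log k)\bigl(\delta_u(e)+\delta_v(e)\bigr).
\]
By (\ref{eq:delta}), some outcome has the required property.
\end{proof}

Fix these bijections. From now on a \textit{slot} is a pair $(v,a)$ with $a\in\mathcal C$. We identify the former slot $(v,i)$ with $(v,g_v(i))$, and put $\omega_{(v,a)}=*$ when $a\notin S_v$. The additional slots only contribute constant factors to tests, so Proposition~\ref{prop:local} remains valid.

An edge $e=uv$ has $k$ \textit{old options} and $k$ \textit{new options}, namely the pairs of slots
\[
\{(u,g_u(i)),(v,g_v(i))\}\quad(i\in[k])\qquad\text{and}\qquad\{(u,a),(v,a)\}\quad(a\in L(e)),
\]
respectively. Call $e$ \textit{active} if $\kappa(e)>0$. There are $O(D\log k)$ active edges, and the old and new options of any other edge coincide. If $m(e)$ is the number of new options that are not old, then $m(e)\le\delta_u(e)+\zeta(e)$, and so
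\begin{equation}\label{eq:m}
\min\{d(u),d(v)\}\,m(e)\le\kappa(e).
\end{equation}

Now we describe the recoloring procedure. Initially each edge $e$ \textit{holds} its old option with index $\sigma(e)$. Using Vizing's theorem, fix a non-random proper edge-coloring $r:E(H)\to[k]$. In round $j=1,\dots,k$, we treat the active edges with $r(e)=j$ one at a time. The \textit{current options} of an edge are its old options until it is treated, and its new options afterwards.

Suppose that $e$ is about to be treated, and let $s$ be a slot at an end of $e$. Let $n_s(e)$ be the number of other edges with a current option containing $s$. This number is not random, and we put
\[
q_s(e)=1-n_s(e)/k\ge\eps.
\]
Let $Y_s(e)$ be the indicator that no other edge holds $s$. For an old or new option $o=\{s,t\}$ of $e$, put $\pi_o=1/(q_s(e)q_t(e))\in[1,\eps^{-2}]$, and define
\[
W_e=\frac1k\sum_{o=\{s,t\}\text{ new}}\pi_oY_s(e)Y_t(e),\qquad
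W'_e=\frac1k\sum_{o=\{s,t\}\text{ old}}\pi_oY_s(e)Y_t(e).
\]
The edge $e$ releases its old option. If $W_e\ge1/2$, it \textit{takes} and holds the new option $o=\{s,t\}$ with probability $\pi_oY_s(e)Y_t(e)/(kW_e)$. Otherwise it is left \textit{blank}.

No slot is ever held twice. Hence the procedure ends with a random proper coloring $c$, from the lists $L$, of the edges that are not blank. Writing $\Ent$ for Shannon entropy, we shall prove the following.

\begin{proposition}\label{prop:entropy}
$\Ent(c)\ge\log P(G,k)+\bigl(1-O(k^{-1/6}\log k)\bigr)D/k^2$.
\end{proposition}

Put $\rho=k^{-1/6}$ and $\eta=\exp(-k^{1/9})$. To follow the procedure, we attach a martingale to every slot. Normalizations of this kind are familiar from the analysis of online edge-coloring~\cite{BSVW}.

Suppose that an active edge $e$ with $r(e)=j$ has a new option $o=\{s,t\}$. We then put
\[
h_s(j)=\frac{\pi_oY_t(e)}{kW_e}\ \text{ if }W_e\ge\tfrac12,\qquad h_s(j)=0\ \text{ otherwise},\qquad \bar h_s(j)=\frac1{kq_s(e)}.
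\]
If there is no such edge, both numbers are zero. They are always $O(1/k)$, and $h_s(j)$ is the conditional probability that $s$ is taken in round $j$ when it is available.

Let $\theta_s$ be the round in which $s$ is first available. Thus $\theta_s=1$ if $\omega_s=*$, $\theta_s=r(\omega_s)$ if $\omega_s$ is active, and $\theta_s=\infty$ otherwise. For $0\le n\le k$, let $U_s(n)$ be the indicator that $s$ is not taken in the first $n$ rounds, and define
\[
\Gamma_s(n)=U_s(n)\prod_{\theta_s\le j\le n}(1-h_s(j))^{-1},\qquad
\xi_s(n)=\max_{n'\le n}\Bigl|\sum_{j\le n'}\bigl(h_s(j)-\bar h_s(j)\bigr)\Bigr|.
\]
Both are $O(1)$. Given $\sigma$, the process $\Gamma_s$ is a martingale starting at $1$.

An \textit{observable} at $s$, of \textit{time} $n$, is a random variable $X=f(\omega_s)U_s(n)$ with $|f|\le1$. We write
\[
F_X=f(\omega_s)\prod_{\theta_s\le j\le n}(1-\bar h_s(j)),\qquad\Gamma_X=\Gamma_s(n),\qquad\xi_X=\xi_s(n).
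\]
Note that $F_X$ is a function of $\omega_s$ alone and $|F_X|\le1$. We call $\widehat X=\E F_X$ the \textit{nominal value} of $X$. Comparing the logarithms of $\prod(1-h_s(j))$ and $\prod(1-\bar h_s(j))$ gives
\begin{equation}\label{eq:obs}
X=F_X\Gamma_X+O(\xi_X+1/k).
\end{equation}
For $s=(v,a)$, let $Y_s^n$ be the indicator that no edge $e\in E_v$ with $r(e)\le n$ has color $a$ in $c$, and put
\[
q_s^n=1-\tfrac1k\bigl|\{e\in E_v:r(e)\le n,\ a\in L(e)\}\bigr|\ge\eps.
\]

\begin{lemma}\label{lem:nominal}
$Y_s(e)$ is an observable of time $r(e)-1$ with nominal value $q_s(e)$, and $Y_s^n$ is an observable of time $n$ with nominal value $q_s^n$.
\end{lemma}

\begin{proof}
We have $Y_s(e)=\one[\theta_s\le r(e)]\,U_s(r(e)-1)$. Also $Y_s^n=f(\omega_s)U_s(n)$, where $f$ is $0$ on the inactive edges $e$ with $r(e)\le n$ and $1$ elsewhere.

The nominal value of an observable is its expectation in the following simpler process. The slot $s$ starts with holder $\omega_s$, is released as before, and, when available in round $j$, is taken with probability $\bar h_s(j)$. In this process, every edge with a current option containing $s$ holds $s$ with probability $1/k$. This is true initially. If it is true before $e$ is treated, then $s$ is available to $e$ with probability $q_s(e)$. So $e$ takes it with probability $q_s(e)\bar h_s(r(e))=1/k$, provided that $s$ lies in a new option of $e$. Both nominal values follow.
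\end{proof}

A \textit{local sum at $v$} is a random variable
\[
\Sigma=\frac1k\sum_l b_l\prod_{s\in I_l}X_s
\]
with at most $k$ terms, where the $b_l$ are constants with $|b_l|\le\eps^{-2}$ and each $X_s$ is an observable at $s$. We require that the sets $I_l$ be pairwise disjoint and lie at vertices of $N[v]$, and that each consist of one slot or of two slots at different vertices. The nominal value $\widehat\Sigma$ is obtained by replacing every $X_s$ by $\widehat X_s$. For example, $W_e$ and $W_e'$ are local sums with nominal value $1$.

\begin{lemma}\label{lem:conc}
\emph{(i)} If $X_1,X_2,X_3$ are observables at distinct vertices, then $\E[\Gamma_{X_1}\Gamma_{X_2}\Gamma_{X_3}\mid\sigma]=1+O(1/k)$. The same holds for two observables.

\emph{(ii)} For every slot $s$ and every local sum $\Sigma$, each of the estimates $\xi_s(k)=O(\rho)$ and $\Sigma=\widehat\Sigma+O(\rho)$ holds with probability at least $1-\eta^2$.
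\end{lemma}

\begin{proof}
Condition on $\sigma$. Consider a product $\Pi$ of at most three of the martingales $\Gamma_s$, at distinct vertices and each stopped at a fixed time, and follow it one edge at a time. Only edges at these vertices affect $\Pi$. Such an edge changes $\Pi$ by $O(1)$ if it takes one of the slots, which has probability $O(1/k)$, and by $O(1/k)$ otherwise. The expected change is zero unless the edge joins two of the vertices. Since $H$ is simple, there are at most three exceptional edges, and (i) follows.

For a local sum $\Sigma$, put $F_l=\prod_{s\in I_l}F_{X_s}$ and $\Pi_l=\prod_{s\in I_l}\Gamma_{X_s}$. By (\ref{eq:obs}),
\[
k(\Sigma-\widehat\Sigma)=\sum_lb_l\Bigl(F_l-\prod_{s\in I_l}\widehat X_s\Bigr)+\sum_lb_lF_l(\Pi_l-1)+O\Bigl(1+\sum_s\xi_{X_s}\Bigr).
\]
The first sum is $\eps^{-2}$ times a statistic. Given $\sigma$, the second sum changes by $O(1)$ at each step, because an edge takes at most two slots. By the preceding paragraph, its conditional expected changes add up to $O(1)$, and its conditional expected absolute changes add up to $O(k)$. Its total conditional variance is therefore $O(k)$. By Freedman's inequality~\cite{Freedman}, it exceeds $k^{5/6}$ in absolute value with probability $\exp(-\Omega(k^{2/3}))$. Together with Proposition~\ref{prop:local}(ii), this shows that
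\begin{equation}\label{eq:sum}
|\Sigma-\widehat\Sigma|=O\Bigl(\rho+\frac1k\sum_s\xi_{X_s}\Bigr)
\end{equation}
with probability at least $1-2\exp(-k^{1/7})$.

Fix a slot $s$. With $e$, $o$ and $t$ as in the definition of $h_s(j)$, we have
\[
h_s(j)-\bar h_s(j)=\frac{\pi_o}{k}\bigl(Y_t(e)-q_t(e)\bigr)+O\Bigl(\frac{|W_e-1|}{k}\Bigr),
\]
including when $W_e<1/2$. Summed over $j\le n'$, the first terms on the right form a local sum minus its nominal value. Apply (\ref{eq:sum}) to these $k$ sums and to the at most $k$ sums $W_e$. All observables that arise from round $j$ have time $j-1$.

Let $p=k^{1/8}$ and $\Xi(n)=\max_s(\E\,\xi_s(n)^p)^{1/p}$. The exceptional events have total probability at most $4k\exp(-k^{1/7})\le\rho^p$, and $\xi_s=O(1)$ on them. Minkowski's inequality thus gives
\[
\Xi(n)\le C\rho+\frac Ck\sum_{j<n}\Xi(j)\qquad(0\le n\le k),
\]
where $C$ depends only on $\eps$. By induction, $\Xi(k)\le Ce^C\rho$. By Markov's inequality, $\xi_s(k)\le Ce^{C+1}\rho$ except with probability at most $e^{-p}$. Substituting this in (\ref{eq:sum}), with a union bound over at most $2k$ slots, proves (ii).
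\end{proof}

For an old option $o$ of an edge $e$, let $I_o^-$ be the indicator that $e$ holds $o$ initially. For a new option $o$ of an active edge $e$, let $I_o^+$ be the indicator that $e$ takes $o$.

\begin{lemma}\label{lem:marginal}
Let $I$ be one of the indicators $I_o^-$ or $I_o^+$ of an edge $e$. Let $X$ be an observable at a vertex not on $e$, or let $X=\widehat X=1$. Then $\E[IX]=(\widehat X+O(\rho))/k$.
\end{lemma}

\begin{proof}
Write $o=\{s,t\}$, and put $F_X=\Gamma_X=1$ if $X=1$. Since $\E I=O(1/k)$, equation (\ref{eq:obs}) and Lemma~\ref{lem:conc}(ii) allow us to replace $X$ by $F_X\Gamma_X$, with an error $O(\rho/k)$.

\noindent{\bf Case 1}: $I=I_o^-$.

Here $I$ and $F_X$ are functions of $\sigma$, so $\E[IF_X\Gamma_X]=\E[IF_X]$. For a slot $z$ at an end of $e$, put $J_z=\one[\omega_z\in\{e,*\}]$. Let $J$ be the sum of $J_{s'}J_{t'}$ over the old options $\{s',t'\}$ of $e$. The restriction of $\sigma$ to $H-e$ determines $F_X$, and given this restriction, $I=1$ with probability $J_sJ_t/J$.

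Now $J-k\,\E J_s\,\E J_t$ is a statistic, and $\E J_s,\E J_t\ge\eps$. By the two parts of Proposition~\ref{prop:local},
\[
\E[IF_X]=\frac{\E[J_sJ_tF_X]+O(\rho)}{k\,\E J_s\,\E J_t}=\frac{\widehat X+O(\rho)}k.
\]

\noindent{\bf Case 2}: $I=I_o^+$.

The choices in one round are independent given the earlier rounds, and the vertex of $X$ is not on $e$. So stopping the martingale $\Gamma_X$ no later than time $r(e)-1$ does not change $\E[IF_X\Gamma_X]$. Let $\Gamma'$ be the stopped value. By the rule of the procedure and Lemma~\ref{lem:conc}(ii),
\[
\E[IF_X\Gamma']=\frac{\pi_o}k\bigl(\E[Y_s(e)Y_t(e)F_X\Gamma']+O(\rho)\bigr).
\]
Apply (\ref{eq:obs}) to $Y_s(e)$ and $Y_t(e)$, and then Lemma~\ref{lem:conc} and Proposition~\ref{prop:local}(i). The expectation on the right becomes $q_s(e)q_t(e)\widehat X+O(\rho)$, as required.
\end{proof}

We next obtain errors proportional to the degrees. This is needed because a vertex of small degree contributes little to $D$.

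\begin{lemma}\label{lem:Z}
Let $e=uv$ be active, let $s$ be a slot at $u$ and let $t$ be a slot at $v$. Put $Z_s=Y_s(e)/q_s(e)-1$, and define $Z_t$ likewise. Then
\[
\E|Z_s|,\ \E|Z_sZ_t|=O(d(u)/k)\qquad\text{and}\qquad\E Z_s,\ \E[Z_sZ_t]=O(\rho\,d(u)/k).
\]
\end{lemma}

\begin{proof}
We have $q_s(e)Z_s=\sum(1/k-I)$, with one term for each of the $n_s(e)\le d(u)$ current options of other edges that contain $s$. Here $I$ is $I_o^+$ if that edge has been treated, and $I_o^-$ otherwise. The first two bounds follow from $\E I=O(1/k)$ and $Z_t=O(1)$.

None of these edges contains $v$. So Lemma~\ref{lem:marginal} gives $\E I=(1+O(\rho))/k$ and $\E[IZ_t]=O(\rho/k)$. The first estimate proves the bound on $\E Z_s$. By symmetry $\E Z_t=O(\rho)$, and the second estimate then proves the bound on $\E[Z_sZ_t]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
The \textit{state} of the procedure records the option held by each edge, if any. Its entropy is $\log P(G,k)$ at the start and $\Ent(c)$ at the end.

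Consider the treatment of $e=uv$. Let $\mathbf x$ be the state of the other edges, and let $o^-$ and $o^+$ be the states of $e$ before and after. The entropy changes by $\Ent(o^+\mid\mathbf x)-\Ent(o^-\mid\mathbf x)$. We have
\begin{align*}
\Ent(o^+\mid\mathbf x)&=\E\bigl[\one[W_e\ge\tfrac12]\log(kW_e)\bigr]-\sum_{o\text{ new}}\E I_o^+\log\pi_o,\\
\Ent(o^-\mid\mathbf x)&\le\E\log(kW'_e)-\frac1k\sum_{o\text{ old}}\log\pi_o.
\end{align*}
The second line is Gibbs' inequality for the distribution $\pi_oY_s(e)Y_t(e)/(kW_e')$ on the old options, together with $\E I_o^-=1/k$. Note that $kW'_e\ge1$, since the option $o^-$ is available. Thus the entropy increases by at least $T_1(e)+T_2(e)+T_3(e)$, where
\begin{align*}
T_1(e)&=\frac1k\sum_{o\text{ old}}\log\pi_o-\frac1k\sum_{o\text{ new}}\log\pi_o,\\
T_2(e)&=\E\bigl[\one[W_e\ge\tfrac12]\log(kW_e)-\log(kW'_e)\bigr],\\
T_3(e)&=\sum_{o\text{ new}}\bigl(1/k-\E I_o^+\bigr)\log\pi_o.
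\end{align*}

\noindent{\bf The terms $T_1$.}
Put $\psi(n)=\frac1k\sum_{j=0}^{n-1}\log(1-j/k)$ and $\Psi=\sum_s\psi(n_s)$, where $n_s$ is the number of edges with a current option containing $s$. Then $T_1(e)$ is exactly the change in $\Psi$ when $e$ is treated. Let $n_{v,a}$ be the number of edges at $v$ whose lists contain $a$. By telescoping,
\[
\sum_eT_1(e)=\sum_v\Bigl(\sum_a\psi(n_{v,a})-k\psi(d(v))\Bigr).
\]
Since $\log(1-j/k)+j/k$ decreases with $j$, we have $\psi(n)/n-\psi(d)/d\ge(d-n)/(2k^2)$ for $1\le n\le d\le k$. Using $\sum_an_{v,a}=kd(v)$ and (\ref{eq:D}), we obtain
\begin{equation}\label{eq:T1}
\sum_eT_1(e)\ge\sum_v\sum_a\frac{n_{v,a}(d(v)-n_{v,a})}{2k^2}=\frac D{k^2}.
\end{equation}

\noindent{\bf The terms $T_2$.}
Write $\pi_oY_s(e)Y_t(e)=1+Z_s+Z_t+Z_sZ_t$. After cancellation, $k(W_e-W'_e)$ consists of $2\delta_u(e)$ terms $\pm Z_s$ at $u$, of $2\delta_v(e)$ terms $\pm Z_t$ at $v$, and of $2m(e)$ terms $\pm Z_sZ_t$. Lemma~\ref{lem:Z}, applied at both ends of $e$, and (\ref{eq:m}) give
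\[
\E|W_e-W'_e|=O(\kappa(e)/k^2),\qquad\E[W_e-W_e']=O(\rho\kappa(e)/k^2).
\]
With probability at least $1-2\eta^2$, both $W_e$ and $W_e'$ are $1+O(\rho)$, and then $\log(W_e/W'_e)=(1+O(\rho))(W_e-W'_e)$. The remaining outcomes contribute $O(\eta^2\log k)$. As $\kappa(e)\ge1$, it follows that $T_2(e)=O(\rho\kappa(e)/k^2)$. By Lemma~\ref{lem:gauge},
\begin{equation}\label{eq:T2}
\sum_eT_2(e)=O(\rho D\log k/k^2).
\end{equation}

\noindent{\bf The terms $T_3$.}
Put $q_u=1-(d(u)-1)/k$, so $\eps\le q_u\le q_s(e)$ for every slot $s$ at $u$. Then
\[
\log\pi_o=-\log(q_uq_v)+O\bigl(q_s(e)-q_u\bigr)+O\bigl(q_t(e)-q_v\bigr).
\]
The constant term contributes $O(\eta^2)$ to $T_3(e)$, since $\sum_o(1/k-\E I_o^+)$ is the probability that $e$ is blank. For the other terms we use $1/k-\E I_o^+=O(\rho/k)$. The current options of an edge $f\in E_u$ use either the colors $L(f)$ or the colors $S_u$ at $u$. Hence
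\[
\sum_{a\in L(e)}\bigl(q_{(u,a)}(e)-q_u\bigr)\le\frac1k\Bigl(\sum_{f\in E_u}|L(e)\setminus L(f)|+d(u)\delta_u(e)\Bigr).
\]
Sum over the $O(D\log k)$ active edges and their ends. By (\ref{eq:D}) and (\ref{eq:delta}), we get $\sum_eT_3(e)=O(\rho D/k^2)$. Together with (\ref{eq:T1}) and (\ref{eq:T2}), this proves the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{sec4}

It remains to color the blank edges at a negligible cost in entropy. We use the color-degree form of Theorem~\ref{thm:Kahn}. It is a special case of the matching theorem of Delcourt and Postle~\cite{DP} for bipartite hypergraphs, applied to the triples $\{uv,(u,a),(v,a)\}$; see also~\cite{BDLP}.

\begin{theorem}[\cite{DP}]\label{thm:cd}
For every $\beta>0$, the following holds for all sufficiently large $n$. Suppose that each edge of a simple graph has a list of at least $(1+\beta)n$ colors, and that at each vertex every color lies in the lists of at most $n$ edges. Then the graph has a proper edge-coloring from these lists.
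\end{theorem}

Put $R=\lceil100/\eps^2\rceil$ and $r_j=\lfloor jk/R\rfloor$ for $0\le j\le R$. For $s=(v,a)$, write $Y^{(j)}_{v,a}$ and $q^{(j)}_{v,a}$ for $Y_s^{r_j}$ and $q_s^{r_j}$. Both equal $1$ when $j=0$ and are non-increasing in $j$. Since $r$ is a proper edge-coloring,
\begin{equation}\label{eq:levels}
q^{(j)}_{v,a}-q^{(j+1)}_{v,a}\le\eps^2/50,\qquad q^{(j)}_{v,a}/q^{(j+1)}_{v,a}\le1+\eps/50.
\end{equation}
For a vertex $v$ and $j\in[R]$, consider the local sums
\begin{equation}\label{eq:good}
\frac1k\sum_{a\in L(uv)}\frac{Y^{(j)}_{u,a}Y^{(j)}_{v,a}}{q^{(j)}_{u,a}q^{(j)}_{v,a}}\quad(uv\in E_v),
\qquad
\frac1k\sum_{\substack{uv\in E_v:\ a\in L(uv),\\ r(uv)>r_{j-1}}}\frac{Y^{(j)}_{u,a}}{q^{(j)}_{u,a}}\quad(a\in\mathcal C).
\end{equation}
At most $R(k+k^2)$ of them are non-empty. Call $v$ \textit{bad} if it is an end of a blank edge, or if one of these sums differs from its nominal value by more than $\eps/10$. Let $B$ be the smallest set that contains the ends of all blank edges, and contains every bad vertex within distance $R$ of one of its members.

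\begin{lemma}\label{lem:repair}
There is an $L$-coloring $c'$ of $G$ that differs from $c$ only on edges with both ends within distance $R$ of $B$.
\end{lemma}

\begin{proof}
We may assume that $B\ne\emptyset$. Put $j(v)=\min\{R,\operatorname{dist}(v,B)\}$, and erase the color of every edge $e=uv$ with $r(e)>r_{\min\{j(u),j(v)\}}$. All blank edges count as erased. Both ends of an erased edge are within distance $R$ of $B$, so such an end $v$ is not bad unless $j(v)=0$.

For an erased edge $e=uv$ and $a\in L(e)$, put $i=\max\{j(u),j(v)\}$ and
\[
x(e,a)=\frac{Y^{(i)}_{u,a}Y^{(i)}_{v,a}}{k\,q^{(i)}_{u,a}q^{(i)}_{v,a}}\le\frac1{\eps^2k}.
\]
Every retained edge $f$ at $u$ or $v$ has $r(f)\le r_i$. So none of them has color $a$ when $x(e,a)>0$. Moreover, $\sum_ax(e,a)\ge1-\eps/10$. This is clear if $i=0$, and otherwise follows from the first sum in (\ref{eq:good}).

Fix an end $v$ of an erased edge and a color $a$, and put $j=j(v)$. For each erased edge $e=uv$ we have $i\in\{j,j+1\}$, so (\ref{eq:levels}) gives
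\[
x(e,a)\le\frac{(1+\eps/50)^2}{q^{(j)}_{v,a}}\cdot\frac{Y^{(j)}_{u,a}}{k\,q^{(j)}_{u,a}}.
\]
If $j=0$, the sum of these bounds over $e$ is at most $(1+\eps/50)^2(1-\eps)$. If $j\ge1$, all erased edges at $v$ have $r(e)>r_{j-1}$. As $d(v)\le(1-\eps)k$, the second sum in (\ref{eq:good}) has nominal value at most $q_{v,a}^{(j-1)}-\eps$. Its actual value is therefore at most $q_{v,a}^{(j)}-0.88\eps$. In both cases $\sum_{e\in E_v}x(e,a)\le1-\eps/2$, where the sum is over the erased edges with $a\in L(e)$.

Now keep each color $a$ in the list of each erased edge $e$ independently with probability $\eps^2k\,x(e,a)$. We require that every list keep at least $(1-\eps/5)\eps^2k$ colors, and that at each vertex every color be kept on at most $(1-\eps/3)\eps^2k$ edges. By Chernoff's bound, each requirement fails with probability $e^{-\Omega(k)}$, and it shares variables with $O(k)$ others. By the Lov\'asz Local Lemma, all requirements can be met. Theorem~\ref{thm:cd} then colors the erased edges.
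\end{proof}

Let $A$ be the set of ends of active edges. The next lemma keeps the cost of the repair independent of the order of $H$.

\begin{lemma}\label{lem:B}
A vertex $v$ at finite distance $t$ from $A$ satisfies $\Pr(v\in B)\le\eta^{(t+1)/(8R)}$. No other vertex can belong to $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conc}(ii), every vertex is bad with probability at most $\eta$. At a vertex of distance at least $2$ from $A$, none of the slots in (\ref{eq:good}) is affected by the procedure. For each of these sums $\Sigma$, the variable $\eps^2k(\Sigma-\widehat\Sigma)$ is then a statistic. By Proposition~\ref{prop:local}(ii), any $m$ such vertices of pairwise distance at least $7$ are all bad with probability at most
\[
\bigl(R(k+k^2)\exp(-k^{1/7})\bigr)^m\le\eta^m.
\]

If $v\in B$, there is a sequence of bad vertices $v=v_0,v_1,\dots$ that ends in $A$ and has consecutive distances at most $R$. This proves the second assertion. In a shortest such sequence, non-consecutive vertices have distance greater than $R$. Put $m=\lfloor t/(2R)\rfloor$. If $m\ge1$, then $v_0,v_2,\dots,v_{2m-2}$ all have distance at least $2R$ from $A$, and they can be chosen in at most $k^{2Rm}$ ways. Hence $\Pr(v\in B)\le(k^{2R}\eta)^m\le\eta^{m/2}$. Also $\Pr(v\in B)\le\eta$ in every case. Since $\max\{1,m\}\ge(t+1)/(4R)$, the lemma follows.
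\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For each outcome of $c$, fix a coloring $c'$ as in Lemma~\ref{lem:repair}, and put $p_e=\Pr(c(e)\ne c'(e))$. Each vertex of $B$ is responsible for changes on at most $k^{R+1}$ specified edges. By Lemma~\ref{lem:B},
\[
\sum_e\sqrt{p_e}\le k^{R+1}\sum_v\sqrt{\Pr(v\in B)}\le k^{R+1}|A|\sum_{t\ge0}k^t\eta^{(t+1)/(16R)}\le|A|k^{-4}.
\]
Since $c(e)$ has at most $k+1$ possible values, Fano's inequality gives $\Ent(c(e)\mid c'(e))\le(2+\log k)\sqrt{p_e}$. As $|A|=O(D\log k)$, it follows that
\[
\Ent(c)\le\Ent(c')+\sum_e\Ent(c(e)\mid c'(e))\le\log P(G,L)+O(D/k^3).
\]
By Proposition~\ref{prop:entropy},
\[
\log P(G,L)\ge\log P(G,k)+\bigl(1-O(k^{-1/6}\log k)\bigr)\frac D{k^2},
\]
which gives the required inequality for large $k$. Finally, $D=0$ exactly when $L$ is constant on every component of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
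Apply Theorem~\ref{main2} with $\eps/(1+\eps)$ in place of $\eps$, and take $\Delta_0=k_0$. The statement about $\tau(G)$ follows from Vizing's theorem.
\end{proof}

\section{Concluding Remarks}\label{sec5}

Question~\ref{ques} remains open for $\chi(G)\le k<(1+o(1))\chi(G)$. A positive answer at $k=\chi(G)$ would imply the List Edge-Coloring Conjecture for simple graphs.

The stronger conclusion of Theorem~\ref{main2} fails at $k=\Delta(H)$. Let $H=K_{n,n}$ with $n\ge2$. Give the list $\{2,\dots,n+1\}$ to the edges at one vertex, and $[n]$ to all other edges. In any coloring, each of the colors $2,\dots,n$ forms a perfect matching. So replacing $n+1$ by $1$ is a bijection onto the Latin squares of order $n$, although $D(L)>0$.

For lists of this kind, the inequality in Question~\ref{ques} holds for every $k$ by a simple switching argument.

\begin{proposition}
Let $G$ be the line graph of a bipartite graph $H$ with parts $V_1$ and $V_2$. Let $L$ be a $k$-list assignment in which, for each $v\in V_1$, all edges at $v$ have the same list $S_v$. Then $P(G,L)\ge P(G,k)$.
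\end{proposition}

\begin{proof}
Unless every list is $[k]$, there are colors $a<b$ for which $V'=\{v\in V_1:b\in S_v,\ a\notin S_v\}$ is non-empty. Obtain $L'$ by replacing $b$ with $a$ at the vertices of $V'$.

In an $L'$-coloring, the $ab$-component of a vertex $v\in V'$ is trivial or is a path that starts at $v$ with color $a$. Every other vertex $u\in V_1$ on this path meets an edge of color $b$, so $\{a,b\}\subseteq S_u$. Switching all these paths is therefore an injection from the $L'$-colorings to the $L$-colorings. The replacement decreases the sum of the colors in the lists, so repeating it ends with every list equal to $[k]$.
\end{proof}

For arbitrary lists, the most natural open case is the counting form of the Dinitz problem.

\begin{question}
If the cells of an $n\times n$ array receive lists of size $n$, is the number of ways to fill the array from the lists, with no repetition in any row or column, at least the number of Latin squares of order $n$?
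\end{question}

\end{document}
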